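\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fm}{\mathbb{F}_m}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{frontmatter}

\title{The $(s_1,\dots,s_k)$-core partitions and the Inversion Conjecture for Frobenius patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Frobenius pattern of $k$ relatively prime positive integers is the binary word that records which integers are nonnegative combinations of them. Its number of inversions is the size of a simultaneous core partition. Weiss and Sedgewick conjectured that this number has order $F^2/k$, where $F$ is the Frobenius number. We disprove the conjecture and show that the least possible order is $F^2/k^2$. More precisely, a pattern with $g$ zeros has more than $g^2/(2(k^2-1))$ inversions, and there are patterns with at most $(\pi^2/12+o(1))\,g^2/k^2$ inversions as $k\to\infty$.
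\end{abstract}

\begin{keyword}
simultaneous core partitions \sep numerical semigroups \sep Frobenius patterns \sep abacus \sep Shellsort
\MSC 05A17 \sep 11D07 \sep 20M14 \sep 68P10
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$, and let $s_1,\dots,s_k\geq 2$ be integers with greatest common divisor $1$. The \emph{numerical semigroup} $S=\langle s_1,\dots,s_k\rangle$ consists of their linear combinations with coefficients in $\N$. The elements of $\N\setminus S$ are the \emph{gaps} of $S$. Their number is the \emph{genus} $g$, and the largest one is the \emph{Frobenius number} $F$. Since $x$ and $F-x$ cannot both lie in $S$, we have
\begin{equation}\label{eq:gF}
(F+1)/2\leq g\leq F.
\end{equation}
The \emph{Frobenius pattern} of $S$ is the binary word indexed by $0,1,\dots,F$ that has a $1$ exactly at the elements of $S$. Its number of inversions is
\[
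I(S)=\#\{(x,b)\,:\,x\in S,\ b\in\N\setminus S,\ x<b\}.
\]
For example, $\langle 5,7,8\rangle$ has the gaps $1,2,3,4,6,9,11$ and the pattern $100001011010$, which has $15$ inversions.

A partition is an \emph{$(s_1,\dots,s_k)$-core} if none of its hook lengths equals any $s_i$. Let $\kappa(S)$ be the partition whose first column hook lengths are the gaps of $S$. It has one part for each gap $b$, namely the number of elements of $S$ below $b$, so its size is $I(S)$. If $b\geq s_i$ is a gap, then so is $b-s_i$. Hence $\kappa(S)$ is an $(s_1,\dots,s_k)$-core (see \cite{Anderson,CHK,JK}). In the example, $\kappa(S)=(5,4,2,1,1,1,1)$. For two generators the size is known exactly.

\begin{thm}\cite{OS}\label{thm:OS}
If $a$ and $b$ are relatively prime, then $\kappa(\langle a,b\rangle)$ is the largest $(a,b)$-core, and its size is $(a^2-1)(b^2-1)/24$.
\end{thm}

Frobenius patterns also arise in sorting. The pattern of $S$ is nondecreasing along every arithmetic progression of difference $s_i$. Thus the passes of Shellsort with increments $s_1,\dots,s_k$ leave it unchanged, and its inversions remain for the later passes. Weiss and Sedgewick \cite{WS} used this to prove an $\Omega(N^{4/3})$ lower bound on the worst-case time for sorting $N$ keys with one of Sedgewick's increment sequences. To extend the method to other sequences, they proposed the \emph{Inversion Conjecture}, which we paraphrase as follows.

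\begin{conj}\cite{WS}\label{conj:WS}
The Frobenius pattern of $k$ integers with Frobenius number $F$ has $\Theta(F^2/k)$ inversions.
\end{conj}

The half that matters for sorting is the lower bound, and it does hold when the Ap\'ery set of $S$ is a box (Remark \ref{rem:box}). The upper bound already fails for consecutive generators (Example \ref{ex:interval}). General lower bounds for Shellsort were later obtained by Poonen \cite{Poonen} and Plaxton--Suel \cite{PS} without assuming the conjecture. To our knowledge, the dependence of the least value of $I(S)/F^2$ on $k$ has not been determined.

We determine it up to an absolute constant. Our first result holds for every numerical semigroup.

\begin{thm}\label{thm:lower}
If $S=\langle s_1,\dots,s_k\rangle$ has genus $g$ and Frobenius number $F$, then
\[
I(S)\geq \frac{g(g+k-1)}{2(k^2-1)}>\frac{(F+1)^2}{8(k^2-1)}\,.
\]
In particular, there is an $(s_1,\dots,s_k)$-core of at least this size.
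\end{thm}

For $k=2$ we have $g=(a-1)(b-1)/2$, so Theorem \ref{thm:OS} gives $I(S)/g^2\to 1/6$ as $a,b\to\infty$. The constant in Theorem \ref{thm:lower} is therefore best possible for two generators. Our second result shows that its order is best possible for all $k$.

\begin{thm}\label{thm:upper}
For each $k\geq5$ there are infinitely many numerical semigroups $S$ with exactly $k$ minimal generators such that
\[
I(S)<\frac{2g^2}{(k-4)^2}\,.
\]
Moreover, given $\varepsilon>0$, for each sufficiently large $k$ there are infinitely many with
\[
I(S)<\left(\frac{\pi^2}{12}+\varepsilon\right)\frac{g^2}{k^2}\,.
\]
In both statements the ratio of the largest generator to the smallest can be taken arbitrarily close to $1$.
\end{thm}

Together with \eqref{eq:gF}, the two theorems settle the conjecture and all of its variants with another function of $k$ in the lower bound.

\begin{cor}\label{cor:main}
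The lower bound in Conjecture \ref{conj:WS} is false. For a positive function $f$, a bound $I(S)\geq cF^2/f(k)$ holds with an absolute constant $c>0$ for all $k$ and all $k$-generated numerical semigroups if and only if $f(k)=\Omega(k^2)$.
\end{cor}

Omitting position $0$ from the pattern lowers $I(S)$ by $g$. This does not affect the counterexamples, nor the order of the lower bound when $g$ is large compared with $k^2$.

In Section \ref{sec:2} we express $I(S)$ as a variance on the abacus, and we derive Theorem \ref{thm:lower} from an averaging inequality of Zhai \cite{Zhai}. In Section \ref{sec:3} we prove Theorem \ref{thm:upper} by building semigroups from random circulant digraphs.


\section{Counting the inversions of a Frobenius pattern}\label{sec:2}

Throughout this section, $S=\langle s_1,\dots,s_k\rangle$ has genus $g\geq1$, so that $k\geq 2$.

\subsection{The $m$-abacus of a numerical semigroup}

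Fix a positive $m\in S$. Arrange $\N$ in $m$ columns according to residues modulo $m$, and put a bead on each gap. This is the $m$-abacus of $\kappa(S)$ in the sense of \cite{JK}. The beads in each column form an initial segment, so the abacus is determined by the first free position in each column.

\begin{defn}
For a residue $t$ modulo $m$, let $w_t$ be the least element of $S$ congruent to $t$. These $m$ numbers form the \emph{Ap\'ery set} of $S$ with respect to $m$. Their mean and variance are
\[
\bar w=\frac1m\sum_t w_t\qquad\text{and}\qquad V=\frac1m\sum_t(w_t-\bar w)^2.
\]
\end{defn}

The next lemma restates the classical formulas for the number and the sum of the gaps \cite{Selmer,Tripathi}.

\begin{lem}\label{lem:abacus}
We have
\[
g=\bar w-\frac{m-1}{2}\qquad\text{and}\qquad I(S)=\frac V2-\frac{m^2-1}{24}\,.
\]
\end{lem}

\begin{proof}
For $0\leq t<m$, the gaps in column $t$ are $t,t+m,\dots,w_t-m$. There are $(w_t-t)/m$ of them, which gives the first formula.

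Let $P(x)=x(x-m)/(2m)$, so that $P(b+m)-P(b)=b$. Telescoping in each column, the sum of all gaps is
\[
\sum_{t=0}^{m-1}\bigl(P(w_t)-P(t)\bigr)=\frac{V+\bar w^2-m\bar w}{2}+\frac{m^2-1}{12}\,.
\]
If $b$ is the $j$th smallest gap, then exactly $b-(j-1)$ elements of $S$ lie below $b$. Hence $I(S)$ is the sum of the gaps minus $g(g-1)/2$. The first formula gives $g(g-1)=\bar w^2-m\bar w+(m^2-1)/4$, and the second formula follows.
\end{proof}

\begin{example}
The $5$-abacus of $\langle5,7,8\rangle$ is shown below, with the beads boxed.
\[
\begin{array}{ccccc}
15&16&17&18&19\\
10&\boxed{11}&12&13&14\\
5&\boxed{6}&7&8&\boxed{9}\\
0&\boxed{1}&\boxed{2}&\boxed{3}&\boxed{4}
\end{array}
\]
The Ap\'ery set is $\{0,16,7,8,14\}$. Thus $\bar w=9$ and $V=32$, and Lemma \ref{lem:abacus} gives $g=7$ and $I(S)=15$.
\end{example}

\begin{example}\label{ex:interval}
For $S=\langle m,m+1,\dots,m+k-1\rangle$ we have $w_t=m\lceil t/(k-1)\rceil+t$ for $0\leq t<m$. If $k$ is fixed and $m\to\infty$, then $F\sim m^2/(k-1)$ and $V\sim F^2/12$. Hence $I(S)\sim F^2/24$ for every $k$.
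\end{example}

\begin{rem}\label{rem:box}
Let $m=s_k$ be the smallest generator. Suppose that the Ap\'ery set is a box, that is, it consists of the sums $\sum_{i<k}a_is_i$ with $0\leq a_i<n_i$, and these sums are distinct. Then $12V=\sum_{i<k}s_i^2(n_i^2-1)$ and $F+m=\sum_{i<k}s_i(n_i-1)$. Since $n_i^2-1=(n_i-1)^2+2(n_i-1)$ and some $n_i\geq2$, Lemma \ref{lem:abacus} and the Cauchy--Schwarz inequality give
\[
24\,I(S)\geq\sum_{i<k}s_i^2(n_i-1)^2\geq\frac{(F+m)^2}{k-1}\,.
\]
So the conjectured lower bound holds for boxes.
\end{rem}

\subsection{A lower bound for all numerical semigroups}

Let $0=x_0<x_1<x_2<\cdots$ be the elements of $S$. The following lemma is Zhai's inequality for down-sets \cite{Zhai}. Zhai applied it to the Ap\'ery set, whereas we apply it to an initial segment of $S$ whose length we are free to choose.

\begin{lem}\label{lem:zhai}
For every $n\geq1$,
\[
(k+1)\sum_{j=0}^{n-1}x_j\leq k\,n\,x_{n-1}.
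\]
\end{lem}

\begin{proof}
Write $s=(s_1,\dots,s_k)$, and let $\mathbf e_i$ be the $i$th unit vector. For $x\in S$, let $v(x)$ be the lexicographically least $v\in\N^k$ with $v\cdot s=x$. If the $i$th entry of $v(x)$ is positive, then $v(x)-\mathbf e_i=v(x-s_i)$. Indeed, adding $\mathbf e_i$ to a smaller representation of $x-s_i$ would give a smaller representation of $x$. Hence the set $D=\{v(x_0),\dots,v(x_{n-1})\}$ is closed under lowering a positive entry by one.

Fix $i$. The set $D$ is a disjoint union of segments $\{u+\ell\mathbf e_i:0\leq\ell\leq L\}$ with $u_i=0$. On such a segment $u\cdot s+Ls_i\leq x_{n-1}$, so
\[
\sum_{\ell=0}^{L}\ell s_i=\sum_{\ell=0}^{L}(L-\ell)s_i\leq\sum_{\ell=0}^{L}\bigl(x_{n-1}-(u+\ell\mathbf e_i)\cdot s\bigr).
\]
Adding over the segments gives $\sum_{v\in D}v_is_i\leq\sum_{j<n}(x_{n-1}-x_j)$. Adding over $i$ then gives $\sum_{j<n}x_j\leq k\sum_{j<n}(x_{n-1}-x_j)$, as required.
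\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\ell_j$ be the number of gaps larger than $x_j$. Then $x_j=j+g-\ell_j$ and $\sum_{j\geq0}\ell_j=I(S)$. Therefore
\[
\sum_{j=0}^{n-1}x_j\geq ng+\frac{n(n-1)}2-I(S)\qquad\text{and}\qquad x_{n-1}\leq g+n-1.
\]
Put $u=g/(k-1)$. Substituting the two bounds into Lemma \ref{lem:zhai}, we obtain
\[
(k+1)I(S)\geq ng-\frac{(k-1)n(n-1)}{2}=\frac{k-1}{2}\,n(2u+1-n).
\]
Choose $n=\lceil u\rceil$. Then $n(2u+1-n)-u(u+1)=(n-u)(u+1-n)\geq0$, and so
\[
I(S)\geq\frac{(k-1)u(u+1)}{2(k+1)}=\frac{g(g+k-1)}{2(k^2-1)}\,.
\]
The bound in terms of $F$ follows from \eqref{eq:gF}.
\end{proof}


\section{Frobenius patterns with few inversions}\label{sec:3}

By Lemma \ref{lem:abacus}, a pattern has few inversions when the columns of its abacus have nearly equal heights. We take the heights to be, approximately, the distances in a random circulant digraph. Such distances have been studied in \cite{AG,MS}, and the moment estimates below are discrete analogues of those of Rogers \cite{Rogers} for random lattices. We prove everything that we use.

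In this section $d=k-1\geq3$, and $m$ is a prime. For $a\in\N^d$ we write $|a|=a_1+\cdots+a_d$. Unless stated otherwise, asymptotic notation refers to $m\to\infty$ with $d$ fixed.

\subsection{From circulant digraphs to numerical semigroups}

\begin{defn}
A vector $r\in\Fm^d$ is \emph{admissible} if its entries are nonzero and distinct. For such an $r$ and $t\in\Fm$, put
\[
\delta_r(t)=\min\{|a|:a\in\N^d,\ a\cdot r=t\},\qquad R_0=(d!\,m)^{1/d},\qquad Y_r(t)=\frac{\delta_r(t)}{R_0}\,.
\]
We write $\bar Y_r$ and $\Var Y_r$ for the mean and the variance of $Y_r(t)$ over uniform $t\in\Fm$.
\end{defn}

Note that $\delta_r(t)\leq m-1$, because the multiples of $r_1$ exhaust $\Fm$.

\begin{lem}\label{lem:lowtail}
For every admissible $r$ and every $y\geq0$, the proportion of $t\in\Fm$ with $Y_r(t)\leq y$ is at most $(y+d/R_0)^d$. Consequently $\bar Y_r\geq d/k-o(1)$, uniformly in $r$.
\end{lem}

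\begin{proof}
The number of $a\in\N^d$ with $|a|\leq yR_0$ is
\[
\binom{\lfloor yR_0\rfloor+d}{d}\leq\frac{(yR_0+d)^d}{d!}=m\,(y+d/R_0)^d.
\]
This proves the first claim. It follows that $\bar Y_r\geq\int_0^1\bigl(1-(y+d/R_0)^d\bigr)\,dy$, and the integral tends to $d/(d+1)$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $\sigma>0$. Suppose that for each large prime $m$ there is an admissible $r$ with $\Var Y_r\leq\sigma^2+o(1)$. Then there are numerical semigroups $S_m$ with exactly $k$ minimal generators, all of size $(1+o(1))m$, such that
\[
\frac{I(S_m)}{g(S_m)^2}\leq\frac{k^2\sigma^2}{2(k-1)^2}+o(1).
\]
\end{prop}

\begin{proof}
Let $L=\lceil m^{1/d}\rceil-1$, and take $m$ so large that $L\geq4$. By Dirichlet's theorem on simultaneous approximation, there is an integer $h$ with $1\leq h\leq L^d<m$ such that each $hr_i/m$ lies within $1/L$ of an integer. Choose integers $s_i\equiv hr_i\pmod m$ with $|s_i-m|\leq m/L$, and put
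\[
S_m=\langle m,s_1,\dots,s_d\rangle.
\]
Since $h$ is a unit modulo $m$ and $r$ is admissible, these $k$ generators are distinct and have greatest common divisor $1$. They all lie in $[3m/4,5m/4]$, so none is a sum of two or more generators. Hence they are the minimal generators.

The Ap\'ery set of $S_m$ with respect to $m$ is given by
\[
w_{ht}=\min\{a_1s_1+\cdots+a_ds_d:a\in\N^d,\ a\cdot r=t\}.
\]
Each $s_i$ lies between $(1-1/L)m$ and $(1+1/L)m$, so
\[
w_{ht}=mR_0\bigl(Y_r(t)+\eta(t)\bigr)\qquad\text{with}\quad|\eta(t)|\leq Y_r(t)/L.
\]
Let $\sigma_m^2=\Var Y_r$. The root mean square of $Y_r$ is at most $\sigma_m+\bar Y_r$. By the triangle inequality and Lemma \ref{lem:abacus},
\[
\sqrt V\leq mR_0\left(\sigma_m+\frac{\sigma_m+\bar Y_r}{L}\right)
\qquad\text{and}\qquad
g\geq mR_0\left(\Bigl(1-\frac1L\Bigr)\bar Y_r-\frac1{2R_0}\right).
\]
Both $L$ and $R_0$ tend to infinity, so Lemma \ref{lem:lowtail} gives $\sqrt V/g\leq k\sigma/d+o(1)$. Finally, $I(S_m)\leq V/2$ by Lemma \ref{lem:abacus}.
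\end{proof}

\subsection{Counterexamples to the Inversion Conjecture}

Let $Y=Y_r(t)$, where $r$ is a uniform admissible vector and $t$ is an independent uniform element of $\Fm$. For every constant $c$, some admissible $r$ satisfies
\begin{equation}\label{eq:choose}
\Var Y_r\leq\E(Y-c)^2.
\end{equation}
So it suffices to bound the tails of $Y$. Lemma \ref{lem:lowtail} bounds the lower tail.

For the upper tail we first let $r$ be uniform in all of $\Fm^d$. Such an $r$ is admissible with probability $\pi_m=1-o(1)$. For an integer $R$ with $1\leq R\leq m-1$ and a fixed $t\neq0$, put
\begin{equation}\label{eq:X}
\Delta=\{a\in\N^d:1\leq|a|\leq R\},\qquad N=|\Delta|,\qquad X=\#\{a\in\Delta:a\cdot r=t\}.
\end{equation}
For admissible $r$, we have $\delta_r(t)>R$ exactly when $X=0$.

\begin{lem}\label{lem:uptail}
For every $y>0$,
\[
\Prob(Y>y)\leq\frac{\pi_m^{-1}}{1+(\lfloor yR_0\rfloor/R_0)^d}\,.
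\]
\end{lem}

\begin{proof}
Let $R=\lfloor yR_0\rfloor$. The claim is trivial if $R=0$, and the left side vanishes if $R\geq m-1$. So assume that $1\leq R<m-1$, and fix $t\neq0$.

The vectors of $\Delta$ are nonzero and distinct modulo $m$. Thus $\E X=\mu$, where $\mu=N/m\geq(R/R_0)^d$. Let $a\neq b$ lie in $\Delta$. If they are linearly independent modulo $m$, then $a\cdot r=b\cdot r=t$ has probability $m^{-2}$. Otherwise $b\equiv\lambda a$ with $\lambda\neq1$, and this event is impossible because $t\neq0$. Hence $\E X^2\leq\mu+\mu^2$. By the Cauchy--Schwarz inequality,
\[
\Prob(X=0)\leq1-\frac{(\E X)^2}{\E X^2}\leq\frac1{1+\mu}\,.
\]
Conditioning on admissibility costs a factor of at most $\pi_m^{-1}$. The value $t=0$ gives $Y=0$ and contributes nothing.
\end{proof}

\begin{proof}[Proof of the first bound in Theorem \ref{thm:upper}]
We have
\[
\E(Y-1)^2=\int_0^1 2(1-y)\,\Prob(Y\leq y)\,dy+\int_1^\infty2(y-1)\,\Prob(Y>y)\,dy.
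\]
For large $m$ and all $y\geq1$, Lemma \ref{lem:uptail} gives $\Prob(Y>y)\leq2^{d+1}y^{-d}$. Since $d\geq3$, the integrands are dominated by an integrable function. Lemmas \ref{lem:lowtail} and \ref{lem:uptail} now give
\[
\limsup_{m\to\infty}\E(Y-1)^2\leq\int_0^12(1-y)y^d\,dy+\int_1^\infty\frac{2(y-1)}{y^d}\,dy=\frac2{k(k+1)}+\frac2{(k-2)(k-3)}\,.
\]
By \eqref{eq:choose} and Proposition \ref{prop:transfer}, there are semigroups $S_m$ with
\[
\limsup_{m\to\infty}\frac{I(S_m)}{g(S_m)^2}\leq\frac{k}{(k-1)^2(k+1)}+\frac{k^2}{(k-1)^2(k-2)(k-3)}\,.
\]
Let $k\geq5$. The first term is less than $(k-4)^{-2}$. So is the second, because $k(k-4)$ is less than both $(k-1)(k-2)$ and $(k-1)(k-3)$. Every sufficiently large prime $m$ therefore gives an example.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $f(k)=\Omega(k^2)$, then the bound follows from Theorem \ref{thm:lower}. Conversely, since $g\leq F$, the semigroups just constructed satisfy $I(S)<2F^2/(k-4)^2$. A bound $I(S)\geq cF^2/f(k)$ thus forces $f(k)>c(k-4)^2/2$ for all $k\geq5$. In particular, it fails for $f(k)=k$.
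\end{proof}

\subsection{The constant $\pi^2/12$}

To sharpen the constant, we show that $X$ is nearly Poisson when $d$ is large. Write $(X)_j=X(X-1)\cdots(X-j+1)$.

\begin{lem}\label{lem:moments}
Fix $u\in\mathbb R$ and $j\geq1$, and take $R=\lfloor(1+u/d)R_0\rfloor$ in \eqref{eq:X}. Then
\[
\lim_{d\to\infty}\ \limsup_{m\to\infty}\ \max_{t\neq0}\ \bigl|\E(X)_j-e^{ju}\bigr|=0.
\]
\end{lem}

\begin{proof}
Let $d>\max(|u|,\,j^3+j+1)$. As $m\to\infty$, we have $N\sim R^d/d!$ and $N/m\to(1+u/d)^d\leq e^u$. Also $j\cdot j!\,R^j<m$ for large $m$.

The moment $\E(X)_j$ is a sum over the ordered $j$-tuples of distinct vectors of $\Delta$. Each tuple contributes the probability that $a\cdot r=t$ for all of its members $a$. Regard a tuple as a $j\times d$ matrix. Its minors have absolute value at most $j!\,R^j<m$, so its rank $\rho$ is the same over $\mathbb Q$ and over $\Fm$. Its contribution is at most $m^{-\rho}$, with equality if $\rho=j$.

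\smallskip
\emph{Tuples of full rank.} A subspace of dimension at most $j-1$ contains at most $(R+1)^{j-1}$ points of $\Delta$. Hence at most $jN^{j-1}(R+1)^{j-1}=o(N^j)$ tuples have rank less than $j$. The tuples of rank $j$ therefore contribute $(1+u/d)^{dj}+o(1)$. This limit tends to $e^{ju}$ as $d\to\infty$.

\smallskip
\emph{Tuples of smaller rank.} Consider a tuple of rank $\rho<j$ with a nonzero contribution. Choose $\rho$ of its members $b_1,\dots,b_\rho$ that span a parallelepiped of maximal $\rho$-dimensional volume. Every other member has the form $\sum_i\lambda_ib_i$. Replacing $b_i$ by that member multiplies the volume by $|\lambda_i|$, so $|\lambda_i|\leq1$.

Collect the coefficients in a $(j-\rho)\times\rho$ matrix $\Lambda$, and let $q$ be their least common denominator. By Cramer's rule, $q$ divides a nonzero minor, so $q\leq j!\,R^j$. For each row of $\Lambda$, the equations $a\cdot r=t$ with $t\neq0$ imply that the integer $q(1-\sum_i\lambda_i)$ is divisible by $m$. Its absolute value is at most $jq<m$. Hence every row of $\Lambda$ has sum $1$.

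There are at most $2^j$ choices for the positions of $b_1,\dots,b_\rho$ in the tuple. For a given $q$, there are at most $(2q+1)^{j^2}$ choices for $\Lambda$. Fix these choices. The tuple is then determined by the $\rho\times d$ matrix with rows $b_i$. The entries of this matrix sum to at most $\rho R$, and each of its columns $v$ satisfies $\Lambda v\in\N^{j-\rho}$.

Put $z=e^{-d/R}$. Let $p$ be the probability that $\Lambda v\in\N^{j-\rho}$ when the entries of $v$ are independent with $\Prob(v_i=\ell)=(1-z)z^\ell$ for $\ell\in\N$. The number of possible matrices is at most
\[
z^{-\rho R}\Biggl(\ \sum_{v\in\N^\rho,\ \Lambda v\in\N^{j-\rho}}z^{|v|}\Biggr)^{d}=\left(\frac{e}{1-z}\right)^{\rho d}p^d.
\]
Now $(e/(1-z))^d/N\to d!\,e^d/d^d<3\sqrt d$. Thus, for large $m$, the tuples with the fixed choices contribute at most $B^jp^d$, where $B=3\sqrt d\,(e^u+1)$. We bound $p$ in two cases.

Suppose that $q=1$. A row of $\Lambda$ has entries in $\{0,\pm1\}$ and sum $1$. It is not a unit vector, because the members of the tuple are distinct. So it has an entry $-1$, say in column $i$. The condition on $v$ then fails whenever $v_i$ exceeds the sum of the other entries of $v$. This happens with probability $z(1+z)^{1-\rho}$, which is at least $2^{-j}$ once $z\geq1/2$. Hence $p\leq1-2^{-j}$.

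Suppose that $q\geq2$. Let $q_i$ be the least common denominator of column $i$ of $\Lambda$. Since $q\leq\prod_iq_i$, some $i$ satisfies $1/q_i\leq\alpha_q$, where $\alpha_q=\min(1/2,\,q^{-1/j})$. Once the other entries of $v$ are given, integrality confines $v_i$ to one residue class modulo $q_i$. The probabilities $(1-z)z^\ell$ decrease with $\ell$, so any such class has probability at most $1/q_i+(1-z)$. Hence $p\leq\alpha_q+d/R$.

The total contribution of the tuples of smaller rank is therefore at most
\begin{equation}\label{eq:dep}
(2B)^j\Biggl(3^{j^2}(1-2^{-j})^d+\sum_{q=2}^{j!\,R^j}(2q+1)^{j^2}\Bigl(\alpha_q+\frac dR\Bigr)^d\Biggr).
\end{equation}
For $\alpha,\beta\geq0$ we have $(\alpha+\beta)^d\leq\alpha^d+d\,2^{d-1}(\beta\alpha^{d-1}+\beta^d)$. Since $d>j^3+j+1$, the series $\sum_q(2q+1)^{j^2}\alpha_q^{d-1}$ converges and $R^{j(j^2+1)-d}\to0$. So the upper limit of the sum in \eqref{eq:dep}, as $m\to\infty$, is at most
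\[
\sum_{q\geq2}(2q+1)^{j^2}\alpha_q^d\leq C_j2^{-d},
\]
where $C_j$ depends only on $j$. As $B^j=O(d^{j/2})$, the upper limit of \eqref{eq:dep} tends to $0$ when $d\to\infty$. None of these estimates depends on $t$.
\end{proof}

\begin{prop}\label{prop:gumbel}
Let $U=d(Y-1)$, and let $\gamma$ be Euler's constant. Then
\[
\limsup_{d\to\infty}\ \limsup_{m\to\infty}\ \E(U+\gamma)^2\leq\frac{\pi^2}{6}\,.
\]
\end{prop}

\begin{proof}
By the Bonferroni inequalities, $\Prob(X=0)$ lies between any two consecutive partial sums of $\sum_{j\geq0}(-1)^j\E(X)_j/j!$. Conditioning on admissibility and including the value $t=0$ change probabilities by $o(1)$. Hence Lemma \ref{lem:moments} gives, for every fixed $u$,
\begin{equation}\label{eq:gumbel}
\lim_{d\to\infty}\ \limsup_{m\to\infty}\ \bigl|\Prob(U>u)-\exp(-e^u)\bigr|=0.
\end{equation}
The distribution with tail $\exp(-e^u)$ is a reflected Gumbel distribution. It has mean $-\gamma$ and variance $\pi^2/6$.

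We have
\[
\E(U+\gamma)^2=\int_{-\gamma}^\infty2(u+\gamma)\,\Prob(U>u)\,du+\int_{-\infty}^{-\gamma}2|u+\gamma|\,\Prob(U\leq u)\,du.
\]
For fixed $d$, the integrands are dominated as in the previous subsection, so the reverse Fatou lemma moves $\limsup_m$ inside the integrals. By Lemmas \ref{lem:lowtail} and \ref{lem:uptail},
\[
\limsup_{m\to\infty}\Prob(U\leq u)\leq e^u\quad(u\leq0),
\qquad
\limsup_{m\to\infty}\Prob(U>u)\leq\Bigl(1+\frac ud\Bigr)^{-d}\leq\Bigl(1+\frac u3\Bigr)^{-3}\quad(u\geq0).
\]
These bounds give an integrable majorant that does not depend on $d$. Dominated convergence as $d\to\infty$, together with \eqref{eq:gumbel}, proves the claim.
\end{proof}

\begin{proof}[Proof of the second bound in Theorem \ref{thm:upper}]
Apply \eqref{eq:choose} with $c=1-\gamma/d$, so that $Y-c=(U+\gamma)/d$. By Proposition \ref{prop:gumbel}, for all large $d$ the hypothesis of Proposition \ref{prop:transfer} holds with $\sigma^2=(\pi^2/6+\varepsilon)/d^2$. We obtain
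\[
\limsup_{m\to\infty}\frac{k^2\,I(S_m)}{g(S_m)^2}\leq\frac{k^4}{(k-1)^4}\left(\frac{\pi^2}{12}+\frac\varepsilon2\right).
\]
For large $k$ the right side is less than $\pi^2/12+\varepsilon$. The statement about the ratio of the generators is part of Proposition \ref{prop:transfer}.
\end{proof}


\section{Concluding remarks}

Let $c_k$ be the infimum of $I(S)/g^2$ over the numerical semigroups with $k$ minimal generators. We have shown that $c_2=1/6$ and that
\[
\frac12\leq\liminf_{k\to\infty}k^2c_k\leq\limsup_{k\to\infty}k^2c_k\leq\frac{\pi^2}{12}=0.822\ldots.
\]
We have not determined $c_k$ for any $k\geq3$, and we do not know whether $k^2c_k$ converges. The lower constant corresponds to an Ap\'ery set that fills a simplex, and the upper constant to a random one. We also leave open whether the lower bound of Conjecture \ref{conj:WS} holds for symmetric semigroups, that is, for those with $F=2g-1$.

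\end{document}
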